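\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\QED}{\mbox{\rule[-1.5pt]{6pt}{10pt}}}
\newcommand{\D}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\sgn}{{\rm sgn\,}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{{\cal E}}
\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{remark}[claim]{Remark}

\begin{document}

\title{An elementary proof of binding in curved leaky wires}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small Exner and Ichinose proved that an attractive $\delta$
interaction on a bent, asymptotically straight planar curve has an
eigenvalue below the essential spectrum. We give a short proof
based on one explicit trial function, the upper envelope of
exponentials centered at the points of the curve. The argument
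needs neither integral operators nor curvilinear coordinates, and
the curve may straighten arbitrarily slowly.}
\end{quote}


\section{Introduction}

The purpose of this paper is to give a simple proof of the
following theorem of Exner and Ichinose \cite[Thm.~5.2]{EI}. If an
infinite planar curve $\Gamma$ is asymptotically straight without
being a line, then the operator $-\Delta-\alpha\delta(x-\Gamma)$
with $\alpha>0$ has an isolated eigenvalue below
$-\frac14\alpha^2$. In physical terms, a bend in a quantum wire
traps an electron even if the electron can tunnel out of the wire.

The original proof rests on the Birman-Schwinger principle for
measures \cite{BEKS}. It compares two integral operators with
Macdonald-function kernels, diagonalizes one by the Fourier
transformation, shows that their difference is Hilbert-Schmidt and
raises the top of the spectrum, and follows the resulting
eigenvalue as the energy varies. The same scheme is used in the
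review \cite{Ex1} and recently in \cite{Ex2}, and we know of no
other proof for general curves.

Direct trial functions have been found for special geometries.
Pankrashkin \cite{Pa} treated broken lines and star graphs. Kondej,
Krej\v{c}i\v{r}\'{\i}k and K\v{r}\'{\i}\v{z} \cite{KKK} treated a
circular arc continued by two halflines. Exner and Vugalter
\cite{EV} dealt with regular potential channels along a class of
curves which are straight outside a compact set. The last two
papers are the closest to ours. Both cut off an exponential of the
distance from $\Gamma$, and evaluate its energy in coordinates
adapted to the curve. This step restricts the shape and the
smoothness of $\Gamma$.

Our observation is that no such coordinates are needed if the
cut-off is put {\em inside} the minimum which defines the distance.
With $\gamma$ the arc-length parametrization of $\Gamma$, we take
\begin{equation} \label{trial}
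\psi_\epsilon(x):= \e^{-\alpha\rho_\epsilon(x)/2}\,, \qquad
\rho_\epsilon(x):= \min_{s\in\R}
\big(|x-\gamma(s)|+\epsilon|s|\big)\,.
\end{equation}
The function $\rho_\epsilon$ still has Lipschitz constant one, so
the only quantity to estimate is $\|\psi_\epsilon\|^2$. Now
$\psi_\epsilon(x)^2$ is the maximum of a function of $s$, and is at
most half of its total variation. After integration over $x$, this
variation is {\em the same for every curve}. For a line the
function has a single peak and the bound is exact. For any other
curve it has a second peak for some $x$, and this gives the bound
state.

Estimating a maximum in this way is a familiar device in
statistics; it is an integrated form of the upcrossing argument by
which Johnstone and Siegmund \cite{JS} derive the Hotelling-Naiman
bound on the volume of a tube. The minimum in (\ref{trial}) is
McShane's extension formula \cite{Mc}. The strategy of setting a
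fixed geometric gain against a vanishing cut-off cost comes from
\cite{GJ}, and appears also in \cite[Lemma~5.3]{EI}.

One must also exclude essential spectrum below $-\frac14\alpha^2$.
We deduce this from the fact that a loop is at least twice as long
as its diameter. The result, Theorem~\ref{main}, holds under a
weaker asymptotic assumption than that of \cite{EI}. Nothing from
\cite{EI} or \cite{BEKS} is used in the proof, whose most advanced
tools are Sard's theorem, the coarea formula, Rellich's theorem and
Weyl's criterion.


\section{A trace inequality} \label{prelim}

We start with the estimate which both defines the Hamiltonian and
controls its essential spectrum. The symbol $\|\cdot\|$ denotes the
$L^2$ norm, and $B(y,R)$ is the open disc with center $y$ and
radius $R$.

Two standard facts about a real $v\in C_0^\infty(\R^2)$ are needed.
By Sard's theorem, for almost every $t>0$ the set $\{v=t\}$ is a
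finite union of disjoint smooth Jordan curves. By the coarea
formula, their total length $\ell(t)$ satisfies $\int_0^\infty
\ell(t)\,\D t=\int|\nabla v|\,\D x$ if $v\ge 0$. The use of level
sets to prove trace inequalities is classical \cite{Ma}.

\begin{lemma} \label{trace}
Let $\gamma:\R\to\R^2$ be continuous, $U\subset\R^2$ open, and
$b>0$. Suppose that $|\gamma(s)-\gamma(s')|\ge b|s-s'|$ whenever
both points lie in $U$. Then
\begin{equation} \label{traceineq}
\int_\R |\psi(\gamma(s))|^2\,\D s \le \frac1b\,
\|\psi\|\,\|\nabla\psi\| \qquad \text{for all } \psi\in
C_0^\infty(U)\,.
\end{equation}
\end{lemma}
{\sl Proof:} Put $v=|\psi|^2$ and take $t$ as above. The set
$\{v>t\}$ is bounded, so each of its points is surrounded by one of
the loops forming $\{v=t\}$. Two points surrounded by a loop of
length $\ell$ are at most $\ell/2$ apart, since the segment joining
them extends to a chord of the loop. Hence those $s$ for which
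$\gamma(s)\in U$ is surrounded by this loop lie in an interval of
length $\ell/2b$. Summing over the loops, we find that
$\{s: v(\gamma(s))>t\}$ has measure at most $\ell(t)/2b$.
Integration over $t$ gives
$$ \int_\R v(\gamma(s))\,\D s \le \frac1{2b}\int_{\R^2}|\nabla v|
\,\D x \le \frac1b \int_{\R^2} |\psi|\,|\nabla\psi|\,\D x\,, $$
and the Schwarz inequality finishes the proof. \quad \QED


\section{Formulation of the problem} \label{formul}

Let $\Gamma$ be the image of a continuous, piecewise $C^1$ map
$\gamma:\R\to\R^2$ with $|\dot\gamma|=1$, so that
\begin{equation} \label{chord}
|\gamma(s)-\gamma(s')|\le|s-s'|\,.
\end{equation}
The hypotheses of \cite{EI} are the following.
\begin{description}
\item{\em (a1)} For some $c\in(0,1)$ and all $s,s'$ one has
$|\gamma(s)-\gamma(s')|\ge c|s-s'|$.
\item{\em (a2)} For some $d,\mu>0$ and $\omega\in(0,1)$, and all
$s\ne s'$ with $\omega<s/s'<\omega^{-1}$,
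$$ 1-\frac{|\gamma(s)-\gamma(s')|}{|s-s'|} \le
d\left[1+|s+s'|^{2\mu}\right]^{-1/2}. $$
\end{description}
We keep the first and replace the second by a condition with no
decay rate.
\begin{description}
\item{\em (a2$\,'$)} For every $b<1$ and $L>0$ there is an $s_0$
such that $|\gamma(s)-\gamma(s')|\ge b|s-s'|$ whenever $|s|\ge s_0$
and $|s-s'|\le L$.
\end{description}
It follows from {\em (a2)}, because $s/s'\to1$ and
$|s+s'|\to\infty$ as $|s|\to\infty$, uniformly for $|s-s'|\le L$.

By {\em (a1)}, Lemma~\ref{trace} applies with $U=\R^2$ and $b=c$.
Thus $\psi\mapsto\psi\circ\gamma$ extends to a bounded map
$T:W_{1,2}(\R^2)\to L^2(\R)$ satisfying
\begin{equation} \label{Tbound}
\alpha\|T\psi\|^2 \le \frac\alpha c\,\|\psi\|\,\|\nabla\psi\| \le
\frac12\,\|\nabla\psi\|^2+\frac{\alpha^2}{2c^2}\,\|\psi\|^2
\end{equation}
for any $\alpha>0$. If $\psi\in W_{1,2}(\R^2)$ is continuous, we
still have $T\psi=\psi\circ\gamma$, since cutting off and
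mollifying approximates $\psi$ both in $W_{1,2}$ and locally
uniformly. By (\ref{Tbound}) the form
\begin{equation} \label{form}
\EE[\psi]:=\|\nabla\psi\|^2-\alpha\|T\psi\|^2\,, \qquad \psi\in
W_{1,2}(\R^2)\,,
\end{equation}
is closed and bounded below, and its form norm is equivalent to
that of $W_{1,2}$. The associated self-adjoint operator
$H_{\alpha,\gamma}$ is the Hamiltonian
$-\Delta-\alpha\delta(x-\Gamma)$ of \cite{EI}.

Completing a square, we also get from Lemma~\ref{trace} that
\begin{equation} \label{local}
\EE[\psi]\ge-\frac{\alpha^2}{4b^2}\,\|\psi\|^2\,, \qquad \psi\in
C_0^\infty(U)\,,
\end{equation}
for any $U$ and $b$ satisfying its hypothesis. For $U=\R^2$ this is
the spectral bound which Lobanov, Lotoreichik and Popov \cite{LLP}
obtained by the Birman-Schwinger method.


\section{Discrete spectrum induced by bending} \label{bending}

We first show that any spectrum below $-\frac14\alpha^2$ is
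discrete. This follows from (\ref{local}) by the usual IMS
localization \cite[Sec.~3.1]{CFKS}.

\begin{proposition} \label{essent}
If (a1) and (a2$\,'$) hold, then
$\inf\sigma_{ess}(H_{\alpha,\gamma})\ge-\frac14\alpha^2$.
\end{proposition}
{\sl Proof:} Fix $b\in(0,1)$, $R>0$, and a real $\chi\in
C_0^\infty(B(0,R))$ with $\|\chi\|=1$. Put $\chi_y:=\chi(\cdot-y)$.
Since $\int\chi_y^2\,\D y=1$ and $\int\chi_y\nabla\chi_y\,\D y=0$,
\begin{equation} \label{IMS}
\int_{\R^2}\EE[\chi_y\psi]\,\D y =
\EE[\psi]+\|\nabla\chi\|^2\|\psi\|^2\,, \qquad \psi\in
C_0^\infty(\R^2)\,.
\end{equation}
If $\gamma(s),\gamma(s')\in B(y,R)$, then $|s-s'|\le 2R/c$ by {\em
(a1)}, and $|s|\ge|y-\gamma(0)|-R$ by (\ref{chord}). Hence by {\em
(a2$\,'$)} there is a $Y$ such that (\ref{local}) holds in
$U=B(y,R)$ for $|y|>Y$. For the other $y$ it holds with $c$ in
place of $b$. Inserting both bounds into (\ref{IMS}) we get
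\begin{equation} \label{lower}
\EE[\psi]\ge-\left(\frac{\alpha^2}{4b^2}+\|\nabla\chi\|^2\right)
\|\psi\|^2-\frac{\alpha^2}{4c^2}\int_{B(0,Y+R)}|\psi|^2\,\D x\,,
\end{equation}
which extends by density to $W_{1,2}(\R^2)$.

Let $\lambda\in\sigma_{ess}(H_{\alpha,\gamma})$. Weyl's criterion
gives unit vectors $\phi_n$ tending weakly to zero with
$\EE[\phi_n]\to\lambda$. They are bounded in $W_{1,2}$ by
(\ref{Tbound}), so by Rellich's theorem they tend to zero in
$L^2(B(0,Y+R))$. Thus (\ref{lower}) yields
$\lambda\ge-\alpha^2/4b^2-\|\nabla\chi\|^2$. It remains to let
$b\to1$ and to dilate $\chi$ so that $\|\nabla\chi\|\to0$. \quad
\QED \vspace{3mm}

In fact $\sigma_{ess}(H_{\alpha,\gamma})=[-\frac14\alpha^2,\infty)$.
The other inclusion plays no role in the main theorem, to which we
now turn, and is left to the appendix.

\begin{theorem} \label{main}
Let $\alpha>0$ and let $\gamma$ satisfy (a1) together with (a2), or
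merely with (a2$\,'$). If the inequality (\ref{chord}) is strict
for some $s,s'$, then $\inf\sigma(H_{\alpha,\gamma})$ is an
isolated eigenvalue of finite multiplicity, smaller than
$-\frac14\alpha^2$.
\end{theorem}
{\sl Proof:} By Proposition~\ref{essent} and the variational
principle, it is enough to make
$\EE[\psi]+\frac14\alpha^2\|\psi\|^2$ negative. Take the function
(\ref{trial}) with $0<\epsilon<1$.

As a minimum of $1$-Lipschitz functions, $\rho_\epsilon$ is
$1$-Lipschitz, so $|\nabla\psi_\epsilon|\le
\frac12\alpha\psi_\epsilon$ almost everywhere. By (\ref{chord}) we
have $\rho_\epsilon(x)\ge\epsilon|x-\gamma(0)|$, and therefore
$\psi_\epsilon\in W_{1,2}(\R^2)$. Moreover,
$\rho_\epsilon(\gamma(s))\le\epsilon|s|$ gives
$\|T\psi_\epsilon\|^2\ge\int\e^{-\alpha\epsilon|s|}\,\D s
=2/(\alpha\epsilon)$. Consequently,
\begin{equation} \label{energy}
\EE[\psi_\epsilon]+\frac{\alpha^2}4\,\|\psi_\epsilon\|^2 \le
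\frac{\alpha^2}2\,\|\psi_\epsilon\|^2-\frac2\epsilon\,.
\end{equation}
To estimate the norm we write
$$ \psi_\epsilon(x)^2=\max_{s\in\R}g_\epsilon(x,s)\,, \qquad
g_\epsilon(x,s):=\e^{-\alpha|x-\gamma(s)|-\alpha\epsilon|s|}\,. $$
Given $s_1<s_2<s_3$, we measure the dip of $g_\epsilon(x,\cdot)$ at
$s_2$ by
$$ D_\epsilon(x):=\Big(\min\{g_\epsilon(x,s_1),g_\epsilon(x,s_3)\}
-g_\epsilon(x,s_2)\Big)_+\,, $$
where $a_+:=\max\{a,0\}$. This definition makes sense for
$\epsilon=0$ too.

\begin{lemma} \label{norm}
For any $s_1<s_2<s_3$ and $0<\epsilon<1$,
$$ \|\psi_\epsilon\|^2+\int_{\R^2}D_\epsilon(x)\,\D x \le
\frac{4+2\pi\epsilon^2}{\alpha^2\epsilon}\,. $$
\end{lemma}
{\sl Proof:} Fix $x$. The function $g:=g_\epsilon(x,\cdot)$ is
Lipschitz, vanishes at $\pm\infty$, and attains its maximum at some
$s_*$. Its total variation is thus at least $2g(s_*)$. If $s_*\ge
s_2$, the partition $-\infty,s_1,s_2,s_*,\infty$ shows that the
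variation is also at least
$$ g(s_1)+[g(s_1)-g(s_2)]+[g(s_*)-g(s_2)]+g(s_*)
=2g(s_*)+2[g(s_1)-g(s_2)]\,. $$
If $s_*<s_2$, the same holds with $s_3$ in place of $s_1$. In
either case
\begin{equation} \label{variation}
\psi_\epsilon(x)^2+D_\epsilon(x)\le
\frac12\int_\R|\partial_sg_\epsilon(x,s)|\,\D s\,.
\end{equation}
Now fix $s\ne0$ at which $\dot\gamma(s)$ exists. Let $(r,\theta)$
be the polar coordinates of $x-\gamma(s)$, with the angle measured
from $\dot\gamma(s)$. Then
$$ \partial_sg_\epsilon=\alpha\,(\cos\theta-\epsilon\,\sgn s)\,
\e^{-\alpha r-\alpha\epsilon|s|}\,, $$
an expression in which the curve no longer appears. Pairing
$\theta$ with $\theta+\pi$ we find
$$ \int_0^{2\pi}|\cos\theta\mp\epsilon|\,\D\theta
=\int_0^{2\pi}\max\{|\cos\theta|,\epsilon\}\,\D\theta \le
4+2\pi\epsilon^2\,, $$
because $|\cos\theta|<\epsilon$ on a set of measure
$4\arcsin\epsilon\le2\pi\epsilon$. Since $\int_0^\infty
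\alpha\,\e^{-\alpha r}r\,\D r=1/\alpha$, it follows that
$$ \frac12\int_\R\int_{\R^2}|\partial_sg_\epsilon|\,\D x\,\D s \le
\frac{4+2\pi\epsilon^2}{2\alpha}\int_\R\e^{-\alpha\epsilon|s|}\,\D s
=\frac{4+2\pi\epsilon^2}{\alpha^2\epsilon}\,. $$
Integrating (\ref{variation}) over $x$ and exchanging the order of
integration, we obtain the claim. \quad \QED \vspace{2mm}

The bending enters only through the next observation.

\begin{lemma} \label{dip}
One can choose $s_1<s_2<s_3$ so that $\int_{\R^2}D_0(x)\,\D x>0$.
\end{lemma}
{\sl Proof:} The map $\gamma$ is injective by {\em (a1)}. If
$\Gamma$ lay in a line, $\gamma$ would run along it monotonically
with unit speed, and (\ref{chord}) would always be an equality.
Hence there are non-collinear points $p_j=\gamma(s_j)$ with
$s_1<s_2<s_3$. Choose $w\in\R^2$ with
$w\cdot(p_1-p_2)=w\cdot(p_3-p_2)=1$. For $x=p_2+tw$ with $t$ large,
$$ |x-p_j|^2=|x-p_2|^2-2t+|p_j-p_2|^2<|x-p_2|^2\,, \qquad j=1,3\,.
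$$
The continuous nonnegative function $D_0$ is therefore positive at
this point. \quad \QED \vspace{2mm}

\noindent {\sl End of the proof of Theorem~\ref{main}:} With these
$s_j$, the inequality (\ref{energy}) and Lemma~\ref{norm} give
$$ \EE[\psi_\epsilon]+\frac{\alpha^2}4\,\|\psi_\epsilon\|^2 \le
\pi\epsilon-\frac{\alpha^2}2\int_{\R^2}D_\epsilon(x)\,\D x\,. $$
As $\epsilon\to0$ we have $D_\epsilon\to D_0$ pointwise, so
$\liminf\int D_\epsilon\ge\int D_0>0$ by Fatou's lemma. The
right-hand side is thus negative for small $\epsilon$. \quad \QED

\begin{remark}
{\rm Although {\em (a2)} is stated in \cite{EI} with $\mu>0$, the
Hilbert-Schmidt estimate given there (Lemma~5.4) requires
$\mu>\frac12$. Theorem~\ref{main} covers every $\mu>0$. For a $C^2$
curve, {\em (a2$\,'$)} holds as soon as the curvature $k(s)$ tends
to zero at infinity, since the tangent is then almost constant on
distant arcs of length $L$. This may be compared with the condition
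$k(s)=O(|s|^{-\beta})$, $\beta>\frac54$, of \cite[Remark~5.6]{EI}.}
\end{remark}


\section*{Appendix}

For completeness we show that {\em (a1)} and {\em (a2$\,'$)} imply
$\sigma(H_{\alpha,\gamma})\supset[-\frac14\alpha^2,\infty)$. A
halfline has no isolated points, so together with
Proposition~\ref{essent} this identifies the essential spectrum and
recovers \cite[Prop.~5.1]{EI}. A proof of the inclusion by singular
sequences, under a different notion of asymptotic straightness, is
in \cite{BEW}. We use the standard method of limits at infinity,
cf.~\cite{LS}.

Put $\gamma_n(s):=\gamma(s+n)-\gamma(n)$. By the Arzel\`a-Ascoli
theorem we may pass to a subsequence which converges locally
uniformly to a map $\gamma_\infty$. By (\ref{chord}) and {\em
(a2$\,'$)} this map preserves distances, so it parametrizes a line.
For $n\le\infty$ let $T_n$, $\EE_n$ and $H_n$ be the trace map, the
form and the operator belonging to $\gamma_n$; the bound
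(\ref{Tbound}) holds for all $n$ with the same $c$. For finite $n$
the operator $H_n$ is unitarily equivalent to $H_{\alpha,\gamma}$,
while separation of variables gives
$\sigma(H_\infty)=[-\frac14\alpha^2,\infty)$.

If self-adjoint operators satisfy $(H_n-i)^{-1}\to(H_\infty-i)^{-1}$
strongly, then each point of $\sigma(H_\infty)$ is a limit of
points of $\sigma(H_n)$ \cite[Thms.~VIII.19 and VIII.24]{RS}. It is
therefore enough to check this convergence.

For $\phi\in C_0^\infty(\R^2)$, the functions $T_n\phi$ are
supported in a common bounded interval by {\em (a1)}, and converge
uniformly to $T_\infty\phi$. In view of (\ref{Tbound}), $T_n\to
T_\infty$ strongly on $W_{1,2}$. Now take $f\in L^2(\R^2)$ and put
$u_n:=(H_n-i)^{-1}f$, that is,
$$ (\nabla\phi,\nabla u_n)-\alpha(T_n\phi,T_nu_n)-i(\phi,u_n)
=(\phi,f)\,, \qquad \phi\in C_0^\infty(\R^2)\,. \eqno{\rm (A.1)} $$
Since $\|u_n\|\le\|f\|$ and $\EE_n[u_n]={\rm Re}\,(u_n,f)$, the
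sequence is bounded in $W_{1,2}$. Let $u$ be the weak limit of a
subsequence, and let $\eta\in C_0^\infty(\R^2)$ equal one on the
support of $\phi$. Along the subsequence $\|\eta(u_n-u)\|\to0$ by
Rellich's theorem, so $\|T_n(\eta(u_n-u))\|\to0$ by the first
inequality in (\ref{Tbound}). Hence
$$ (T_n\phi,T_nu_n)=\big(T_n\phi,T_n(\eta(u_n-u))\big)
+(T_n\phi,T_nu)\to(T_\infty\phi,T_\infty u)\,. $$
Passing to the limit in (A.1) we get $u=u_\infty$, so the whole
sequence converges weakly to $u_\infty$. Finally, $\|u_n\|^2={\rm
Im}\,(f,u_n)\to{\rm Im}\,(f,u_\infty)=\|u_\infty\|^2$, and the
convergence holds in the $L^2$ norm. \quad \QED


\end{document}
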